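\documentclass[reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\rd}{\mathrm d}
\newcommand{\rH}{\mathrm H}
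\newcommand{\sm}{\mathrm{sm}}
\newcommand{\csp}{\mathrm{csp}}
\newcommand{\cpt}{\mathrm{cpt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the explicit Affine Chabauty theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leonhardt and L\"udtke have given explicit $p$-adic equations for the
$S$-integral points of an affine curve. We give a short proof of their theorem,
in full generality, by checking that two linear forms on divisors of a regular
model agree on a spanning set. The proof uses no Selmer sets, and it obtains the
$p$-adic residue theorem from a single differentiation instead of a reciprocity
law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

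Consider a smooth affine curve $Y$ over a number field $K$, a regular model $\cY$
of $Y$, and a finite set $S$ of primes of $K$. The Affine Chabauty method of
Leonhardt and L\"udtke \cite{LL1} sorts the $S$-integral points of $\cY$ into
finitely many reduction types. Under a rank condition, it shows that the points
of each type satisfy an equation $\int_{P_0}^P\omega=c$, where $\omega$ is a
non-zero logarithmic differential and the integral is $p$-adic. The main theorem
of \cite{LL2} makes this explicit: $\omega$ is read off from the kernel of a
matrix, and $c$ is given by a closed formula. The purpose of this note is to give
a simpler proof of that theorem.

\subsection{Main results}

Write $Y=X\smallsetminus D$, with $X/K$ a smooth, projective, geometrically
connected curve and $D$ a non-empty reduced divisor, whose closed points are the
\emph{cusps}. Throughout, we denote by
\begin{itemize}
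\item $\cX$ a regular, flat, projective model of $X$ over $\cO_K$, by $\cD$ the
closure of $D$ in $\cX$, and by $\cY$ the complement of $\cD$;
\item $g$ the genus of $X$, by $J$ its Jacobian, and by $r$ the rank of $J(K)$;
\item $n$ the degree of $D$, and by $\omega_1,\dots,\omega_{g+n-1}$ a basis of the
space $\rH^0(X,\Omega^1(D))$ of \emph{log differentials}, the first $g$ being
holomorphic;
\item $P_0\in Y(K)$ a base point, and by $\fp$ a prime of $K$, lying over $p$.
\end{itemize}
Reduction types $\Sigma$, their cuspidal parts $\Sigma^{\csp}$ and the sets
$\cY(\cO_{K,S})_\Sigma$ are recalled in Section~\ref{sec:types}. We prove the
following.

\begin{thmABC}[{Leonhardt--L\"udtke \cite[Theorem~A]{LL2}}]\label{thm:A}
Given an $S$-integral reduction type $\Sigma$, form the matrix $M(\Sigma^{\csp})$
of \eqref{eq:rowG}--\eqref{eq:rowpi}. For every vector
$(a_j)\in K_\fp^{g+n-1}$ in its kernel, the differential
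$\omega=\sum_j a_j\omega_j$ satisfies
\[
\int_{P_0}^P\omega=c(P_0,\Sigma,\omega)
\qquad\text{for every }P\in\cY(\cO_{K,S})_\Sigma,
\]
where the right hand side is the constant \eqref{eq:c}.
\end{thmABC}

The matrix and the constant are those of \cite{LL2}, see
Remark~\ref{rem:dictionary}. It is also assumed there that $\fp\notin S$, that
$n\ge2$, that $\cX$ is $D$-transversal over $S$, and that certain generators of
prime ideals are chosen compatibly. None of these assumptions is needed below.

\subsection{Strategy}

Call a $\bQ$-divisor $E$ on $\cX$ admissible if its generic fibre $E_K$ has degree
zero and support in $Y$, and if $E$ is orthogonal to all vertical divisors. A log
differential $\omega$ defines two linear forms on admissible divisors. One is the
integral $\int_{E_K}\omega$. The other, $L_\omega(E)$, is a weighted count of the
intersections of $E$ with the cusps. The proof has three steps.
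\begin{enumerate}[label=(\arabic*)]
\item Admissible divisors are spanned by principal divisors together with lifts of
a Mordell--Weil basis (Lemma~\ref{lem:span}).
\item The first block of rows of the matrix says that the two forms agree on the
lifts. By the residue theorem, the second block makes them agree on principal
divisors. Hence they are equal (Theorem~\ref{thm:identity}).
\item We evaluate both forms on an admissible extension of $P-P_0$. The third
block of rows removes the only term of $L_\omega$ that depends on $P$.
\end{enumerate}
We take for granted the definition of the integral, through generalised Jacobians
\cite{Ser} and Zarhin's logarithm \cite{Zar}, as well as textbook facts on curves
and arithmetic surfaces. No result of \cite{LL1} or \cite{LL2} enters the proof.

\begin{rem}
The proof in \cite{LL2} takes place in the generalised Jacobian $J_Y$. It uses the
$D$-intersection map $\sigma$ on $J_Y(K)\otimes\bQ$ and three results about it
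from \cite{LL1}: its surjectivity, the dimension of its kernel, and the fact that
points of type $\Sigma$ land in a Selmer set defined by $\sigma$. It then
constructs coordinates on the direction space of that Selmer set and expands the
logarithm of $J_Y$ in them. All of this is avoided here. What we retain from
\cite[\S4]{LL2} is the idea of passing to a principal divisor $\dv(f)$, applying
a residue theorem, and factoring the values of $f$ at the cusps.

The idea behind step (2) comes from $p$-adic heights. The difference of our two
linear forms is the pairing $H$ of \cite{LL2}, which is compared with the
Coleman--Gross height \cite{CG} in \cite[Remark~4.1]{LL2}. Once the second block
of rows is imposed, this difference vanishes on principal divisors, as a global
height does, and so is determined on a Mordell--Weil basis. Gajovi\'c and M\"uller
\cite{GM} argue in this way with the height itself for even degree hyperelliptic
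curves, following a suggestion of Colmez.

The residue theorem is deduced in \cite[\S3]{LL2} from the reciprocity law for
differentials of the third kind, following \cite[Remarque~II.2.10]{Col}. A direct
approach through the toric part of $J_Y$ is proposed in \cite[Remark~3.4]{LL2},
where the identification of the relevant map of Lie algebras is left out. We take
that approach and supply the missing step by Abel's classical device of
differentiating along a pencil; see \cite{Kle} for the history of Abel's theorem.
\end{rem}

\subsection{Structure of the paper}

Section~\ref{sec:model} fixes notation on the regular model and carries out
step~(1). Section~\ref{sec:residue} contains the residue theorem. The matrix and
the constant are written down in Section~\ref{sec:main}, where steps (2) and (3)
complete the proof. Section~\ref{sec:example} revisits an example from \cite{LL2}.

\section{Divisors on the regular model}\label{sec:model}

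\subsection{Intersection numbers}

The fibre of $\cX$ over a prime $\fq$ of $K$ is written $\cX_\fq$. For
$f\in K(X)^\times$ we distinguish its divisor $\dv(f)$ on $X$ from its divisor
$\dv_\cX(f)$ on $\cX$. If $E$ is a $\bQ$-divisor on $\cX$ and $C$ is an
irreducible component of $\cX_\fq$, then $E\cdot C$ denotes their intersection
number over $\bF_\fq$. We need three standard facts
\cite[Theorems~9.1.12 and~9.1.23, Corollary~9.1.32]{Liu}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} We have $\dv_\cX(f)\cdot C=0$ for all $f$ and $C$.
\item\label{F2} (Zariski's lemma) A vertical $\bQ$-divisor $E$ with $E\cdot C=0$
for all $C$ is a $\bQ$-linear combination of fibres $\cX_\fq$. This uses that the
fibres are connected, which holds because $X$ is geometrically connected.
\item\label{F3} The closure $\cP$ of a point $P\in X(K)$ meets exactly one
component $\cpt_\fq(P)$ of $\cX_\fq$. This component has multiplicity one, and
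$\cP\cdot\cpt_\fq(P)=1$.
\end{enumerate}

Inside $\cO(D)=\prod_Q k(Q)$, where $Q$ runs over the cusps, consider the subring
$R=\prod_Q\cO_{k(Q)}$. By properness, the inclusion of $D$ extends to a morphism
$\nu\colon\Spec R\to\cX$ with image $\cD$. The letter $\lambda$ always denotes a
maximal ideal of $R$, that is, a prime of one of the fields $k(Q)$, and
$v_\lambda\colon\cO(D)^\times\to\bZ$ is its normalised valuation.

Suppose that $E$ is a divisor on $\cX$ with $E_K$ supported in $Y$. For a prime
$\lambda$ of $k(Q)$, choose a local equation $h$ of $E$ at $\nu(\lambda)$ and put
\[
i_\lambda(E)\coloneqq v_\lambda(h(Q)).
\]
This is the multiplicity of $\lambda$ in $\nu^*E$. It vanishes unless
$\nu(\lambda)$ lies in the support of $E$, hence for almost all $\lambda$, and it
extends linearly to $\bQ$-divisors. If $f$ is \emph{invertible along $D$}, meaning
that no cusp is a zero or pole of $f$, the definition gives
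\begin{equation}\label{eq:i-principal}
i_\lambda(\dv_\cX(f))=v_\lambda(f|_D).
\end{equation}

\subsection{Reduction types}\label{sec:types}

Following \cite[\S2.3]{LL2}, an \emph{$S$-integral reduction type} is given by a
subset $S_0\subseteq S$ and a family $\Sigma=(\Sigma_\fq)_\fq$ indexed by all
primes of $K$. For $\fq\in S_0$, the entry $\Sigma_\fq$ is an $\bF_\fq$-point of
$\cD$ in the smooth locus $\cX_\fq^{\sm}$. For the other primes it is an
irreducible component of $\cX_\fq^{\sm}\smallsetminus\cD$ having an
$\bF_\fq$-point. An $S$-integral point belongs to $\cY(\cO_{K,S})_\Sigma$ if its
reduction modulo every $\fq$ lies on $\Sigma_\fq$. The \emph{cuspidal part}
$\Sigma^{\csp}=(\Sigma_\fq)_{\fq\in S_0}$ determines the finite set
\[
\Lambda\coloneqq\{\lambda:\nu(\lambda)=\Sigma_\fq\text{ for some }\fq\in S_0\}.
\]

Write $\cpt(\Sigma_\fq)$ for the component of $\cX_\fq$ containing $\Sigma_\fq$.
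For each $\fq$, choose a $\bQ$-divisor $V_\fq$ supported on $\cX_\fq$ such that
\begin{equation}\label{eq:V}
V_\fq\cdot C=\delta_{C,\,\cpt_\fq(P_0)}-\delta_{C,\,\cpt(\Sigma_\fq)}
\qquad\text{for all components $C$ of $\cX_\fq$.}
\end{equation}
This symmetric linear system is solvable by \ref{F2}, because the two components
on the right both have multiplicity one. Almost all fibres are irreducible, so we
can take $V_\fq=0$ for almost all $\fq$ and set $V\coloneqq\sum_\fq V_\fq$.

\subsection{Admissible divisors}

\begin{defn}
A $\bQ$-divisor $E$ on $\cX$ is \emph{admissible} if $E_K$ has degree zero and
support in $Y$, and $E\cdot C=0$ for every component $C$ of every fibre.
\end{defn}

By \ref{F1}, $\dv_\cX(f)$ is admissible whenever $f$ is invertible along $D$.
Every $F\in\Div^0(Y)$ is the generic fibre of some admissible divisor $\Psi(F)$
\cite[Theorem~III.3.6]{Lan}. Fix $G_1,\dots,G_r\in\Div^0(Y)$ whose classes generate
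a subgroup of finite index in $J(K)$, and fix a choice of each $\Psi(G_i)$.

\begin{lemma}\label{lem:span}
The $\bQ$-vector space of admissible divisors is spanned by the $\Psi(G_i)$ and
the divisors $\dv_\cX(f)$ with $f\in K(X)^\times$ invertible along $D$.
\end{lemma}

\begin{proof}
Let $E$ be admissible. As $\Pic^0(X)$ injects into $J(K)$, there are integers
$m\ge1$ and $m_i$ and a function $f\in K(X)^\times$ with
$mE_K=\sum_i m_iG_i+\dv(f)$. Comparing supports shows that $f$ is invertible along
$D$. The divisor
\[
mE-\sum_i m_i\Psi(G_i)-\dv_\cX(f)
\]
is admissible and vertical, hence a $\bQ$-linear combination of fibres by
\ref{F2}. Finally, every $\fq$ has a principal power $\fq^N=(a)$, and then
$N\cX_\fq=\dv_\cX(a)$.
\end{proof}

\section{The $p$-adic residue theorem}\label{sec:residue}

Fix an embedding $K_\fp\subseteq\bC_p$, and let $\log\colon\bC_p^\times\to\bC_p$ be
the branch with $\log p=0$. In this section all curves, functions and
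differentials are taken over $\bC_p$, and $x$ runs over the $n$ points of
$D(\bC_p)$.

We first recall how the integral is defined. The generalised Jacobian $J_Y$ is a
commutative algebraic group whose points are the degree zero divisors on $Y$
modulo the $\dv(f)$ with $f|_D=1$. Each log differential $\omega$ is the pullback
of a unique invariant differential $\tilde\omega$ under the morphism $Y\to J_Y$,
$P\mapsto[P-P_0]$. There is also a homomorphism of algebraic groups
$\iota\colon\bG_m^n\to J_Y$ sending $(f(x))_x$ to $[\dv(f)]$ for every $f$
invertible along $D$. For these facts see \cite[Chapter~V]{Ser}.

By \cite[\S1, Theorem]{Zar}, every commutative algebraic group $G$ over $\bC_p$
has a locally analytic homomorphism $\log_G\colon G(\bC_p)\to\Lie G$ whose tangent
map is the identity. These maps are functorial in $G$, are given on $\bG_m^n$ by
$\log$ in each coordinate, and extend the corresponding maps over complete
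subfields such as $K_\fp$. As in \cite[\S3]{LL2}, one sets
\[
\int_F\omega\coloneqq\langle\tilde\omega,\log_{J_Y}[F]\rangle,
\qquad \int_{P'}^{P}\omega\coloneqq\int_{P-P'}\omega .
\]
The integral is linear in $\omega$ and additive in $F$, so it extends to
$\bQ$-divisors. We use two further properties.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} The function $P\mapsto\int_{P'}^P\omega$ is locally analytic on
$Y(\bC_p)$, with differential $\omega$.
\item\label{I2} There are constants $\gamma_x\in\bC_p$, depending only on
$\omega$, such that $\int_{\dv(f)}\omega=\sum_x\gamma_x\log f(x)$ for all $f$
invertible along $D$.
\end{enumerate}
The first holds because the homomorphism $\langle\tilde\omega,\log_{J_Y}\rangle$
has differential $\tilde\omega$. The second is functoriality for $\iota$, with the
constants defined by $\iota^*\tilde\omega=\sum_x\gamma_x\,\rd z_x/z_x$.

\begin{thm}\label{thm:residue}
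For a log differential $\omega$ and a function $f$ invertible along $D$,
\[
\int_{\dv(f)}\omega=\sum_x\Res_x(\omega)\log f(x).
\]
\end{thm}

\begin{proof}
The residues of a rational differential on $X$ add up to zero
\cite[Proposition~II.6]{Ser}. This settles the case of constant $f$, so let $f$
have degree $d\ge1$.

Take $t_0\in\bC_p$ which is neither a branch value of $f$ nor one of the $f(x)$.
For $t$ near $t_0$, the fibre $f^{-1}(t)$ consists of $d$ distinct points
$P_1(t),\dots,P_d(t)$ of $Y$, which depend analytically on $t$ by the inverse
function theorem. Applied to the function $(f-t)/(f-t_0)$, property \ref{I2} reads
\[
\sum_x\gamma_x\log\frac{f(x)-t}{f(x)-t_0}
=\sum_{i=1}^d\int_{P_i(t_0)}^{P_i(t)}\omega .
\]
Differentiating at $t=t_0$, using \ref{I1} and $f(P_i(t))=t$, we get
\[
\sum_x\frac{\gamma_x}{t_0-f(x)}
=\sum_{i=1}^d\frac{\omega}{\rd f}\bigl(P_i(t_0)\bigr)
=\sum_x\frac{\Res_x(\omega)}{t_0-f(x)} .
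\]
The second equality says that the residues of $\omega/(f-t_0)$, whose poles lie
among the $P_i(t_0)$ and the $x$, add up to zero.

Only finitely many $t_0$ were excluded, so the rational function
$\sum_x(\gamma_x-\Res_x(\omega))/(t-f(x))$ of $t$ is zero. Taking its residue at a
value $z\in f(D(\bC_p))$ gives
\[
\sum_{f(x)=z}\gamma_x=\sum_{f(x)=z}\Res_x(\omega).
\]
Multiply by $\log z$, sum over $z$, and apply \ref{I2} to $f$.
\end{proof}

\section{Chabauty differentials}\label{sec:main}

Besides the divisors $G_i$, $\Psi(G_i)$ and $V$ of Section~\ref{sec:model}, the
statement of Theorem~\ref{thm:A} involves the following choices.
\begin{enumerate}[label=(\arabic*)]
\item Units $e_1,\dots,e_k\in R^\times$ which form a basis of
$(R^\times/\cO_K^\times)\otimes\bQ$.
\item For each $\lambda$, an element $\pi_\lambda\in\cO(D)^\times\otimes\bQ$ of
valuation $1$ at $\lambda$ and $0$ elsewhere. If $\lambda$ is a prime of $k(Q)$,
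we take a generator of $\lambda$ in $k(Q)^\times\otimes\bQ$ at the cusp $Q$, and
$1$ at the other cusps. Such a generator exists since the class group is finite.
\end{enumerate}
For a log differential $\omega$ over $K_\fp$, define
\begin{equation}\label{eq:chiL}
\chi_\omega(z)\coloneqq\sum_{x\in D(\bC_p)}\Res_x(\omega)\log z(x),
\qquad
L_\omega(E)\coloneqq\sum_\lambda i_\lambda(E)\,\chi_\omega(\pi_\lambda).
\end{equation}
Here $z\in\cO(D)^\times\otimes\bQ$, and $E$ is a $\bQ$-divisor on $\cX$ with $E_K$
supported in $Y$. Both maps are $\bQ$-linear, depend linearly on $\omega$, and
take values in $K_\fp$ by Galois invariance. Since the residues of $\omega$ add up
to zero, $\chi_\omega$ vanishes on $K^\times$.

The matrix $M(\Sigma^{\csp})$ has one row for each of the following linear forms
in $\omega$, and the row lists the values of the form at
$\omega_1,\dots,\omega_{g+n-1}$:
\begin{align}
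&\int_{G_i}\omega-L_\omega(\Psi(G_i)) && (1\le i\le r),\label{eq:rowG}\\
&\chi_\omega(e_i) && (1\le i\le k),\label{eq:rowe}\\
&\chi_\omega(\pi_\lambda) && (\lambda\in\Lambda).\label{eq:rowpi}
\end{align}
Thus $(a_j)$ lies in the kernel exactly when all these forms vanish at
$\omega=\sum_ja_j\omega_j$. A non-zero such $\omega$ exists as soon as
$r+k+\#\Lambda<g+n-1$. With $\cP_0$ the closure of $P_0$, the constant is
\begin{equation}\label{eq:c}
c(P_0,\Sigma,\omega)\coloneqq L_\omega(V-\cP_0).
\end{equation}

\begin{rem}\label{rem:dictionary}
Only the notation differs from \cite{LL2}. A point $x\in D(\bC_p)$ is a pair
$(Q,\varphi)$ of a cusp and a $K$-embedding $\varphi\colon k(Q)\to\overline K_\fp$,
and $\Res_x(\omega)\log z(x)$ is written $\varphi(\Res_Q\omega)\log\varphi(z_Q)$
there. Our $i_\lambda(E)$ is their $i_\lambda(E,\tilde\cQ)$, and our $V_\fq$ is
their $\Phi_\fq(\cpt(\Sigma_\fq)-\cpt_\fq(P_0))$. On a $D$-transversal model there
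is exactly one $\lambda$ above $\Sigma_\fq$ for each $\fq\in S_0$, and \cite{LL2}
identifies the two. As $\chi_{\omega_j}=0$ for $j\le g$, the rows
\eqref{eq:rowG}, \eqref{eq:rowe}, \eqref{eq:rowpi} are the block rows $(A\ B)$,
$(0\ C)$, $(0\ D(U))$ of \cite[(4.3)--(4.7)]{LL2}. Lastly, $i_\lambda(V-\cP_0)$ is
the number $b_\lambda$ of \cite[(2.6)]{LL2}, so \eqref{eq:c} is
\cite[(4.8)]{LL2}.
\end{rem}

\begin{thm}\label{thm:identity}
If the forms \eqref{eq:rowG} and \eqref{eq:rowe} vanish at $\omega$, then
\[
\int_{E_K}\omega=L_\omega(E)\qquad\text{for every admissible divisor }E.
\]
\end{thm}

\begin{proof}
Both sides are $\bQ$-linear in $E$, and they agree on the $\Psi(G_i)$ by
hypothesis. By Lemma~\ref{lem:span}, it remains to treat $E=\dv_\cX(f)$ with $f$
invertible along $D$. In $\cO(D)^\times\otimes\bQ$ write
\[
f|_D=u\prod_\lambda\pi_\lambda^{v_\lambda(f|_D)}.
\]
All valuations of $u$ are zero, so $u\in R^\times\otimes\bQ$. This space is
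spanned by $\cO_K^\times$ and the $e_i$, whence $\chi_\omega(u)=0$. Now
Theorem~\ref{thm:residue} and \eqref{eq:i-principal} give
\[
\int_{\dv(f)}\omega=\chi_\omega(f|_D)
=\sum_\lambda v_\lambda(f|_D)\,\chi_\omega(\pi_\lambda)
=L_\omega(\dv_\cX(f)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cP$ be the closure of a point $P\in\cY(\cO_{K,S})_\Sigma$. We have
$\cpt_\fq(P)=\cpt(\Sigma_\fq)$ for all $\fq$, so $\cP-\cP_0+V$ is admissible by
\ref{F3} and \eqref{eq:V}. Theorem~\ref{thm:identity} yields
\[
\int_{P_0}^P\omega=L_\omega(\cP)+L_\omega(V-\cP_0)
=L_\omega(\cP)+c(P_0,\Sigma,\omega).
\]
The section $\cP$ meets $\cD$ only at the points $\Sigma_\fq$ with $\fq\in S_0$,
so $i_\lambda(\cP)=0$ for $\lambda\notin\Lambda$. For $\lambda\in\Lambda$ we have
$\chi_\omega(\pi_\lambda)=0$ by the rows \eqref{eq:rowpi}. Hence
$L_\omega(\cP)=0$.
\end{proof}

\begin{rem}
The more general \cite[Theorem~4.2]{LL2} follows in the same way. There one is
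given $\bQ$-cycles $b,u_1,\dots,u_s$ on $\Spec R$, and the rows \eqref{eq:rowpi}
are replaced by the forms $\sum_\lambda u_{i,\lambda}\chi_\omega(\pi_\lambda)$.
The divisors $F$ under consideration are those having an admissible extension $E$
with $\nu^*E\in b+\sum_i\bQ u_i$. For such $F$, and for $\omega$ in the kernel,
Theorem~\ref{thm:identity} gives
$\int_F\omega=\sum_\lambda b_\lambda\chi_\omega(\pi_\lambda)$, which is the
assertion.
\end{rem}

\section{An example}\label{sec:example}

Theorem~\ref{thm:identity} also applies to rational points that are not
$S$-integral. We illustrate this with the curve $y^3=x^3+x^2+x$ over $\bQ$ from
\cite[\S5.2]{LL2}, with $P_0=(0,0)$, $S=\{487\}$ and $p=7$. As noted there, its
closure in $\bP^2_\bZ$ is regular with irreducible fibres, and it has two cusps
$Q_1$ and $Q_2$, with residue fields $\bQ$ and $\bQ(\sqrt{-3})$. For the reduction
type with $\Sigma_{487}$ on the closure of $Q_1$, the locus computed there
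contains the unexpected point $P=(\tfrac1{18},\tfrac7{18})$.

For this type, the row \eqref{eq:rowpi} says that $\Res_{Q_1}(\omega)\log487=0$.
So $\omega$ has no pole at $Q_1$, and its residues at the two points above $Q_2$
are opposite. It follows that $\chi_\omega(\pi_\lambda)=0$ for every prime
$\lambda$ of $k(Q_1)$. The same holds for the prime $\lambda=(\sqrt{-3})$ of
$k(Q_2)$, since $\log\sqrt{-3}=\log(-\sqrt{-3})$. Now $\cP_0$ does not meet $\cD$,
and the closure $\cP$ of $P=(1:7:18)$ meets the closure of $Q_2$ only above $3$.
The divisor $\cP-\cP_0$ is admissible because the fibres are irreducible.
Therefore $\int_{P_0}^P\omega=L_\omega(\cP-\cP_0)=0=c(P_0,\Sigma,\omega)$, which
accounts for the extra point.

\end{document}
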